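\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\Max}{\mathrm{Max}(S,G)}
\newcommand{\Sh}{\check{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\ddt}{\tfrac{d}{dt}\big|_{t=0}}

\begin{document}

\title{An earthquake theorem for maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

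Let $S$ be a closed connected oriented surface of genus at least two, with fundamental group $\Gamma$, Teichm\"uller space $\T$ and space of measured laminations $\ML$. Thurston's earthquake theorem \cite{Thu86,Ker83} says that for each $X\in\T$, the left earthquakes $\lambda\mapsto E_\lambda X$ define a bijection from $\ML$ to $\T$. Wienhard and Zhang \cite{WZ} asked whether this theorem has a counterpart for higher Teichm\"uller spaces. The question led them to the eruption flows on the space $\mathcal{C}(S)$ of convex real projective structures, which were later extended to Hitchin components \cite{SWZ}. Deformations of Anosov representations along laminations are by now well understood, through work of Goldman \cite{Gol86}, Bonahon--Dreyer \cite{BD}, Pfeil \cite{Pfe} and Jung \cite{Jun}. Asaka--Ishibashi--Kano \cite{AIK} proved an earthquake theorem for cluster varieties of finite type, which covers some polygons in higher rank. We know of no such theorem for a higher Teichm\"uller space of a closed surface.

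Thurston's statement cannot hold verbatim, because the dimension of $\ML$ is too small. Adding the flows of \cite{WZ} does not help. They preserve the Hilbert lengths of the pants curves, just as an earthquake along $\lambda$ preserves the length of $\lambda$. But by Tholozan \cite{Tho}, for each non-hyperbolic point of $\mathcal{C}(S)$ there is a hyperbolic one in which all lengths are shorter by a definite factor. No deformation that preserves the length of a lamination can join these two points. The natural question is therefore whether earthquakes account \emph{exactly} for the Teichm\"uller directions of a higher Teichm\"uller space. In this article we prove that they do for maximal representations.

Let $G$ be a Hermitian Lie group of tube type, for instance $\mathrm{Sp}(2n,\R)$, $\mathrm{SU}(n,n)$, $\mathrm{SO}_0(2,n)$ or a product of such groups. Let $\Max$ be the space of conjugacy classes of maximal representations $\Gamma\to G$ \cite{BIW}. For $\mathrm{Sp}(2n,\R)$ it contains the Hitchin components. Each $\rho\in\Max$ has a left earthquake $E_\lambda\rho$ along every $\lambda\in\ML$. It also has a geodesic current $m_\rho$ \cite{MZ}, whose hyperbolic length is minimal at exactly one point $\pi(\rho)\in\T$. The mapping class group equivariant projection $\pi:\Max\to\T$ was considered by Hensel--Sapir \cite{HS}, following Kerckhoff \cite{Ker92}.

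\begin{thm}\label{main}
For every $\rho\in\Max$ and every $\Sigma\in\T$ there is a unique $\lambda\in\ML$ such that $\pi(E_\lambda\rho)=\Sigma$. The map
\[\Max\times\ML\to\Max\times\T,\qquad(\rho,\lambda)\mapsto(\rho,\pi(E_\lambda\rho))\]
is a mapping class group equivariant homeomorphism.
\end{thm}

For $G=\mathrm{PSL}(2,\R)$ the projection $\pi$ is the identity, and this is Thurston's theorem. In general, the earthquakes of any one representation form a global section of $\pi$. No restriction is placed on the component of $\rho$, its Zariski closure, or its distance from the Fuchsian locus.

\begin{cor}\label{product}
For each $\Sigma\in\T$, the map $\pi^{-1}(\Sigma)\times\ML\to\Max$, $(\rho,\lambda)\mapsto E_\lambda\rho$, is a homeomorphism.
\end{cor}

Both statements come from an inequality. Fix $\Sigma$. Let $e(\lambda)\in T_\Sigma\T$ be the infinitesimal left earthquake along $\lambda$, and let $\Phi(\rho)\in T^*_\Sigma\T$ be the differential of the hyperbolic length of $m_\rho$. Then $\pi(\rho)=\Sigma$ if and only if $\Phi(\rho)=0$.

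\begin{thm}\label{monotone}
For every $\rho\in\Max$ and all $\lambda\neq\mu$ in $\ML$,
\[\big(\Phi(E_\lambda\rho)-\Phi(E_\mu\rho)\big)\big(e(\lambda)-e(\mu)\big)<0.\]
Moreover, $\lambda\mapsto\Phi(E_\lambda\rho)$ is a homeomorphism from $\ML$ to $T_\Sigma^*\T$.
\end{thm}

The difficulty is that a tangent vector to $\ML$ is a signed transverse cocycle, not a measure. The positivity behind the convexity of length functions \cite{Ker83,BL} compares a measure with itself on one surface. Here we must compare a signed cocycle on $\rho$ with the same cocycle on an unrelated hyperbolic surface. Our main step, Theorem~\ref{energy}, writes this pairing as minus a sum of positive integrals, one for each ideal triangle complementary to the lamination. Its closest relatives are Bonahon's computation of the Hessian of the intersection number \cite{Bon88}, the variation formula of Bonahon--S\"ozen \cite{BS}, and Riera's formula for the Weil--Petersson metric \cite{Rie}. All three concern a single hyperbolic structure.

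For convex real projective structures, with $E_\lambda$ the shearing flow and $m_\rho$ the Hilbert current, we obtain the existence half of Theorem~\ref{main}.

\begin{thm}\label{convex}
For every $\rho\in\mathcal{C}(S)$ and every $\Sigma\in\T$ there is $\lambda\in\ML$ such that $\pi(E_\lambda\rho)=\Sigma$.
\end{thm}

We do not prove uniqueness in this case. Our argument for uniqueness uses the invariant cones on the Shilov boundary, and the question remains open for $\mathcal{C}(S)$.

Section 2 collects background on the Shilov boundary and on currents. In Section 3 we construct earthquakes and differentiate them with respect to the lamination. Section 4 computes the derivative of $\Phi$, and Section 5 expresses it through energies of triangles. The results on maximal representations are proved in Section 6, and Theorem~\ref{convex} in Section 7.

\section{Invariants of the Shilov boundary}

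In this section we recall the structures attached to a maximal representation, and single out the positivity properties that we need.

\subsection{Cones}
Let $G$ be connected and semisimple, with finite center and no compact factors. Assume that its symmetric space is a tube domain $V+iV^+$, where $V$ is a Euclidean Jordan algebra of dimension $N$ and $V^+$ is its open cone. We refer to \cite{FK} for the following facts.

The group $G$ acts transitively on transverse pairs in the Shilov boundary $\Sh$. The points transverse to a given point $\infty$ form a chart $V$. In this chart the stabilizer of $\infty$ acts by affine maps whose linear parts preserve $V^+$. Thus $\Sh$ has an invariant field of open cones. We write $u\succ0$ for a vector in such a cone, and $u\succeq0$ for a vector in its closure. The map $z\mapsto-z^{-1}$ is induced by an element of $G$ that exchanges $0$ and $\infty$. Its derivative is $P(z)^{-1}$, where $P$ is the quadratic representation. We view the Lie algebra $\g$ as a space of vector fields on $\Sh$.

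\begin{definition}
For a transverse pair $(a,b)$, let $H_{a,b}\in\g$ be the field that equals $z\mapsto z$ in a chart with $(a,b)=(0,\infty)$. Let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form with $\langle H_{a,b},H_{a,b}\rangle=1$. Let $\mathfrak{n}_a$ be the nilradical of the stabilizer of $a$, and pair $T_a\Sh$ with $T_b\Sh$ by
\[(X(a),Y(b))=-\tfrac12\langle X,Y\rangle,\qquad X\in\mathfrak{n}_b,\ Y\in\mathfrak{n}_a.\]
\end{definition}

Note that $H_{b,a}=-H_{a,b}$. In a chart containing $a$ and $b$, the pairing is $(u,u')=t_V(u,P(a-b)^{-1}u')$, where $Nt_V(u,u')$ is the trace of multiplication by $uu'$. For $\mathrm{PSL}(2,\R)$ it is $uu'/(a-b)^2$.

\begin{lem}\label{cones}
The following statements hold.
\begin{enumerate}
\item If $u\succ0$ and $0\neq u'\succeq0$, then $(u,u')>0$.
\item For $Z\in\g$ we have $d\langle Z,H_{a,b}\rangle=2(da,Z(b))-2(Z(a),db)$.
\item If $a\preceq a'\prec z\prec b'\preceq b$ in $V$, then $H_{a,b}(z)\succeq H_{a',b'}(z)\succ0$.
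\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) take $(a,b)=(0,\infty)$. Then (1) is the self-duality of $V^+$ with respect to $t_V$. Moving $b$ along $Y\in\mathfrak{n}_a$ changes $H_{a,b}$ at the rate $Y$, and moving $a$ along $X\in\mathfrak{n}_b$ changes it at the rate $-X$. This gives (2).

For (3), the map $z\mapsto(b-z)^{-1}-(b-a)^{-1}$ sends $(a,b)$ to $(0,\infty)$. By Hua's identity,
\[H_{a,b}(z)=P(b-z)\big((b-z)^{-1}-(b-a)^{-1}\big)=\big((z-a)^{-1}+(b-z)^{-1}\big)^{-1}.\]
This is the parallel sum \cite{AD} of $z-a$ and $b-z$. It increases with both of them, because inversion reverses the order on $V^+$.
\end{proof}

\subsection{Maximal representations}
The maximal representations form a union of components of $\mathrm{Hom}(\Gamma,G)$, and they are Anosov with respect to $\Sh$ \cite{BIW,BILW,Wie}. Each has an equivariant, transverse, H\"older boundary map $\xi=\xi_\rho:\partial\Gamma\to\Sh$, which depends continuously on $\rho$. It sends the fixed points $\gamma^\pm$ of $\gamma$ to the attracting and repelling points of $\rho(\gamma)$. In a chart with $\xi(x_0)=\infty$, it is strictly increasing for $\prec$ on $\partial\Gamma\setminus\{x_0\}$.

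It follows that $\xi$ has bounded variation, locally uniformly in $\rho$. The measure $d\xi$ has full support and takes values in the closed cones. Its total variation on a short arc is bounded by a constant times the distance between the images of the endpoints, hence by a power of the length of the arc. For an oriented geodesic $g=(x,y)$ we write $H_g=H_g^\rho=H_{\xi(x),\xi(y)}$.

Let $NL_\rho(\gamma)$ be the logarithm of the Jacobian of $\rho(\gamma)$ at $\xi(\gamma^-)$. By the pairing above, it is also minus the logarithm of the Jacobian at $\xi(\gamma^+)$. The geodesic current
\[m_\rho=(d\xi(x),d\xi(y))\]
satisfies $i(m_\rho,\gamma)=L_\rho(\gamma)$; compare \cite{MZ}. Indeed, put $\xi(\gamma^-)=0$ and $\xi(\gamma^+)=\infty$, so that $\rho(\gamma)$ is a linear map $T$. Integrating in $y$ over the arc mapped into $-V^+$ leaves $t_V(\xi(x)^{-1},d\xi(x))=\frac1{2N}d\log\det P(\xi(x))$, and $\det P(Tz)=(\det T)^2\det P(z)$. The current $m_\rho$ is filling because $\rho$ is Anosov. For a hyperbolic structure $\Sigma$ it is the Liouville current $m_\Sigma$. For any current $m$ we put $L_\rho(m)=i(m_\rho,m)$.

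\subsection{Hyperbolic lengths}\label{lengths}
We use the following classical results.
\begin{enumerate}
\item Weighted closed geodesics are dense among currents, and weighted simple closed geodesics are dense in $\ML$. A sequence of currents converges to $m$ if and only if its intersection numbers with all closed curves converge to those of $m$ \cite{Bon88,Ota}.
\item For a current $m$, the function $\Sigma\mapsto L_\Sigma(m)$ is smooth, and its differential $dL_m\in T_\Sigma^*\T$ is continuous in $m$. If $m$ is filling, the function has a unique critical point. This point is its minimum and is continuous in $m$ \cite{Ker92,Wol,HS}.
\item The maps $e:\ML\to T_\Sigma\T$ and $\lambda\mapsto dL_\lambda\in T^*_\Sigma\T$ are homeomorphisms \cite{Ker85}. They correspond to each other under the Weil--Petersson form.
\end{enumerate}
We define $\pi(\rho)$ as the minimum point for $m_\rho$, and $\Phi(\rho)=dL_{m_\rho}$.

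\section{Flows along measured laminations}\label{flows}

In this section we define $E_\lambda\rho$ and study its dependence on $\lambda$. The construction is a special case of those in \cite{Pfe,Jun}. We present it in a form that gives the derivative in $\lambda$. From now on $\Sigma$ is fixed, and we identify $\widetilde S$ with $\Hyp$ and $\partial\Gamma$ with the circle. The letters $C$, $c$, $\beta$ denote positive constants that may change from line to line.

\begin{notation}
A geodesic that crosses an oriented arc $k$ is oriented from the right of $k$ to its left. We write $h_g\in\sltwo$ for the field $H_g$ of the holonomy of $\Sigma$. It translates along $g$ at unit speed.

The closure of the union of all simple geodesics is nowhere dense \cite{BiS}. Fix a $\Gamma$-invariant geodesic triangulation of $\Hyp$ whose vertices avoid this set and all closed geodesics, and let $o$ be a vertex. The masses $\lambda(k)$ of the edges embed $\ML$ piecewise linearly in a Euclidean space, as a finite union of polyhedral cones of dimension $\dim\T$. We write $|\lambda-\mu|$ for the distance in this space.

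Let $k$ be an oriented edge and $\tau\in[0,\lambda(k)]$. A leaf crossing $k$ has \emph{height} $\tau$ if the leaves strictly before it have mass at most $\tau$, and those strictly after it have mass at most $\lambda(k)-\tau$. For almost every $\tau$ there is exactly one such leaf, denoted $\ell_\lambda(\tau)$.
\end{notation}

\subsection{Earthquakes}

\begin{lem}\label{coupling}
For each edge $k$ and each $\beta>0$ there is $C$ such that for all $\lambda,\mu$,
\[\int_0^{\min(\lambda(k),\mu(k))}\mathrm{dist}(\ell_\lambda(\tau),\ell_\mu(\tau))^\beta\,d\tau\leq C|\lambda-\mu|.\]
\end{lem}

\begin{proof}
Following leaves across one triangle defines an interval exchange on the disjoint union of the intervals $[0,\lambda(k)]$, taken over the oriented edges modulo $\Gamma$. Its discontinuities and translations are linear in the edge masses. Suppose that $\ell_\lambda(\tau)$ and $\ell_\mu(\tau)$ cross the same edges for $n$ steps. Then their heights differ by at most $Cn|\lambda-\mu|$. They can separate at the next step only if the height for $\lambda$ is within $C(n+1)|\lambda-\mu|$ of a discontinuity. As the exchange preserves measure, this happens on a set of $\tau$ of measure at most $C(n+1)|\lambda-\mu|$. The same holds backwards. Two geodesics that cross the same $n$ edges on both sides of $k$ are at distance at most $Ce^{-cn}$. Now sum over $n$.
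\end{proof}

\begin{definition}
For an oriented edge $k$, put $X_\lambda(\tau)=H^\rho_{\ell_\lambda(\tau)}$ for $\tau\leq\lambda(k)$ and $X_\lambda(\tau)=0$ otherwise. Let $\Pi_\lambda(k;\tau)\in G$ solve $\partial_\tau\Pi=\Pi X_\lambda$ with $\Pi_\lambda(k;0)=1$, and let $\Pi_\lambda(k)$ be its final value. For an edge path $k_1,\dots,k_n$ from $o$ to $\gamma o$, set
\[E_\lambda\rho(\gamma)=\Pi_\lambda(k_1)\cdots\Pi_\lambda(k_n)\,\rho(\gamma).\]
\end{definition}

For a weighted multicurve this is the generalized twist flow of \cite{Gol86}, which inserts $\exp(tH_\ell)$ at each leaf $\ell$ of weight $t$. By Lemma~\ref{coupling}, $X_\lambda\in L^1$ is Lipschitz in $\lambda$ and continuous in $(\rho,\lambda)$. Hence $E_\lambda\rho$ is locally Lipschitz in $\lambda$ and continuous in $(\rho,\lambda)$. By density of multicurves, it is a representation, and its conjugacy class does not depend on our choices. It is maximal because $t\mapsto E_{t\lambda}\rho$ joins it to $\rho$.

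Put $\rho_\lambda=E_\lambda\rho$ and $\Pi_j(\tau)=\Pi_\lambda(k_1)\cdots\Pi_\lambda(k_{j-1})\Pi_\lambda(k_j;\tau)$. If a leaf $\ell$ of $\lambda$ has height $\tau$ on $k_j$, then
\begin{equation}\label{frame}
H_\ell^{\rho_\lambda}=\Ad(\Pi_j(\tau))H^\rho_\ell .
\end{equation}
For a multicurve this holds because $\Pi_j(\tau)$ conjugates $\rho$ to $\rho_\lambda$ on the stabilizer of $\ell$. Approximating by multicurves and using Lemma~\ref{coupling} gives it for almost every $\tau$ in general. Continuity then gives it for all pairs $(\ell,\tau)$.

The derivative of $E_{t\nu}\rho$ at $t=0$ is the cocycle
\[z^\rho_\nu(\gamma)=\int_{[o,\gamma o]}H^\rho_\ell\,d\nu(\ell).\]
Here and below, the derivative of a path $\rho_t$ is the cocycle $\dot\rho_t\rho_t^{-1}$. For the holonomy of $\Sigma$, the class of this cocycle is $e(\nu)$. In particular $e$ is Lipschitz.

\subsection{Varying the lamination}
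Call $\lambda$ \emph{regular} if it is interior to one of the top-dimensional cones and its complementary regions are ideal triangles. Almost every $\lambda$ is regular. Let $\lambda_t$ be a linear path through a regular $\lambda=\lambda_0$, and let $\delta$ be its tangent vector.

Let $k$ be an edge, or a subarc of an edge with endpoints off $\lambda$. For a complementary triangle $\Delta$ meeting $k$, let $\varepsilon_\Delta$ be the length of $k\cap\Delta$. Let $\ell_\Delta^-$ and $\ell_\Delta^+$ be the sides through which $k$ enters and leaves $\Delta$. We use the following results of Bonahon \cite{Bon96,Bon97a,Bon97b}.

\begin{thm}[Bonahon]\label{gap}
For each H\"older function $\varphi$ on the space of geodesics, the derivative $\delta_k(\varphi)=\ddt\int_k\varphi\,d\lambda_t$ exists, and
\[\delta_k(\varphi)=\sum_\Delta D(\Delta)\big(\varphi(\ell_\Delta^-)-\varphi(\ell_\Delta^+)\big).\]
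Here $D(\Delta)$ is the derivative of the mass of the part of $k$ before $\Delta$, and terms for sides that $k$ does not cross are omitted. Moreover, $|D(\Delta)|\leq C(1+|\log\varepsilon_\Delta|)$, at most $Cn$ triangles have $\varepsilon_\Delta\geq e^{-n}$, and $k\cap\lambda$ has length zero.
\end{thm}

For large $n$, the triangles with $\varepsilon_\Delta\geq e^{-n}$ separate the leaves crossing $k$ into $O(n)$ \emph{blocks} $b$. Leaves depend in a Lipschitz way on their crossing points with $k$, so each block has diameter $O(e^{-cn})$. By Theorem~\ref{gap}, for any leaf $\ell_b$ of $b$,
\begin{equation}\label{block}
\delta_b(\varphi)=\delta_b(1)\varphi(\ell_b)+O(e^{-cn}),\qquad\delta_b(1)=O(n).
\end{equation}

\begin{prop}\label{derivative}
If $\lambda$ is regular, the derivative of $E_{\lambda_t}\rho$ at $t=0$ is the cocycle $z_\delta=\ddt z^{\rho_\lambda}_{\lambda_t}$.
\end{prop}

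\begin{proof}
Let $\mu\to\lambda$. By variation of constants and Lemma~\ref{coupling},
\[\log\big(\rho_\mu(\gamma)\rho_\lambda(\gamma)^{-1}\big)=\sum_j\int\Ad(\Pi_j(\tau))\big(X_\mu(\tau)-X_\lambda(\tau)\big)\,d\tau+O(|\mu-\lambda|^2).\]
By \eqref{frame}, the sum differs from $z_\mu^{\rho_\lambda}(\gamma)-z_\lambda^{\rho_\lambda}(\gamma)$ by the integrals over $[0,\mu(k_j)]$ of
\[r(\tau)=\Ad(\Pi_j(\tau))H^\rho_{\ell_\mu(\tau)}-H^{\rho_\lambda}_{\ell_\mu(\tau)}.\]

We claim that $\sup|r|\to0$. Suppose that $\tau\to\tau_0$ and $\ell_\mu(\tau)\to\ell$ along a sequence. Then $\ell$ crosses no leaf of $\lambda$. Since $\lambda$ is regular, $\ell$ is a leaf, and it has height $\tau_0$. So $r(\tau)\to0$ by \eqref{frame}, which proves the claim.

For $\tau\leq\lambda(k_j)$, \eqref{frame} also gives $|r(\tau)|\leq C\,\mathrm{dist}(\ell_\lambda(\tau),\ell_\mu(\tau))^\beta$. The other values of $\tau$ have measure at most $|\mu-\lambda|$. Lemma~\ref{coupling} with exponent $\beta/2$ now yields
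\[\int|r|\leq C\sup|r|^{1/2}\,|\mu-\lambda|=o(|\mu-\lambda|).\qedhere\]
\end{proof}

\subsection{Vector fields on the circle}
Let $\Vs$ be the space of continuous vector fields $v$ on the circle such that $v-\gamma_*v\in\sltwo$ for all $\gamma\in\Gamma$. The cocycle $\gamma\mapsto v-\gamma_*v$ determines $v$, since an invariant field vanishes at every $\gamma^+$. Its class is a vector $w\in T_\Sigma\T$. By Ahlfors--Bers theory every cocycle arises in this way. Moreover, there is a path $\Sigma_t$ tangent to $w$ whose boundary homeomorphisms satisfy $f_t=\mathrm{id}+tv+o(t)$ uniformly. So $\Vs$ is finite dimensional, and the fields that represent $w$ form a $\Gamma$-invariant affine space $\Vs_w$ over $\sltwo$.

For each $w$ we fix a smooth equivariant map $p\mapsto v_p$ from $\Hyp$ to $\Vs_w$. We write $|\cdot|_p$ for the visual metric from $p$, and $\|v\|_p=\sup_y|v(y)|_p$.

Now let $\lambda$ be regular and $w=de(\delta)$. Let $v\in\Vs_w$ have cocycle $\gamma\mapsto\ddt\int_{[o,\gamma o]}h_\ell\,d\lambda_t$. For a complementary triangle $\Delta$ and any $p\in\Delta$, put
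\[v_\Delta=v-\ddt\int_{[o,p]}h_\ell\,d\lambda_t\in\Vs_w.\]
This assignment is equivariant. If a block $b$ lies between $\Delta$ and $\Delta'$, then by \eqref{block},
\begin{equation}\label{jump}
v_{\Delta'}=v_\Delta-\delta_b(1)h_{\ell_b}+O(e^{-cn}),\qquad v_\Delta=O(n).
\end{equation}
If $p\in\Delta$ is at distance $R$ from the center of $\Delta$, then
\begin{equation}\label{growth}
\|v_\Delta\|_p\leq C(1+R).
\end{equation}
To see this, translate $p$ into a compact fundamental domain. Then $\Delta$ contains a nearby vertex of the triangulation, or it crosses a nearby edge with $\varepsilon_\Delta\geq ce^{-R}$. In both cases Theorem~\ref{gap} gives the bound.

\begin{lem}\label{injective}
At a regular lamination, $de(\delta)=0$ implies $\delta=0$.
\end{lem}

\begin{proof}
If $w=0$, each $v_\Delta$ lies in $\sltwo$. A field in $\sltwo$ that does not vanish at a point $y$ grows exponentially along a ray to $y$. By \eqref{growth}, $v_\Delta$ vanishes at the three vertices of $\Delta$, so $v_\Delta=0$. Then \eqref{jump} gives $\delta_b(1)=O(e^{-cn})$ for each of the $O(n)$ blocks of an edge $k$. Hence $\delta_k(1)=0$ for every edge.
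\end{proof}

\section{Deformations of the Liouville current}

In this section we compute the derivative of $\Phi$. Since $\Phi(\rho)(w)=\ddt L_\rho(m_{\Sigma_t})$, we may differentiate first in $\rho$ and then in $\Sigma$. For a current $m$ and an oriented geodesic segment $k$, define the \emph{flux}
\[C_m(k)=\int_{g\text{ crosses }k}H_g\,dm(g)\in\g.\]

\subsection{Varying the representation}
If a path of maximal representations has derivative $z$, then $L(\gamma)$ has derivative $\langle z(\gamma),H_g\rangle$, where $g$ is the axis of $\gamma$. Indeed, take $\xi(g)=(0,\infty)$. The directions in $\mathfrak{n}_0\oplus\mathfrak{n}_\infty$ are tangent to the conjugacy class of $\rho(\gamma)$. On linear fields, $\langle\cdot,H_g\rangle$ is the trace divided by $N$.

Assign elements $Z_T\in\g$ to the triangles $T$ of our fixed triangulation, linearly in $z$, so that $Z_{\gamma T}=\Ad(\rho(\gamma))Z_T+z(\gamma)$. For an oriented edge $k$, let $J_k(z)$ be the value on its left minus the value on its right. Put
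\[D_\rho(z,m)=\sum_k\langle J_k(z),C_m(k)\rangle,\]
where the sum is over the edges modulo $\Gamma$. Telescoping along the axis of $\gamma$ shows that $D_\rho(z,\gamma)=\langle z(\gamma),H_g\rangle$. Thus, for a Lipschitz path $\rho_s$ with derivatives $z_s$,
\begin{equation}\label{first}
L_{\rho_1}(m)-L_{\rho_0}(m)=\int_0^1D_{\rho_s}(z_s,m)\,ds
\end{equation}
when $m$ is a closed geodesic. Similarly, let $\alpha$ be a simple closed curve with axis $\ell$, and let $p\in\ell$ be generic. Counting the crossings of $\alpha$ with a closed geodesic $m$ gives
\begin{equation}\label{twist}
D_\rho(z_\alpha^\rho,m)=-\langle H_\ell,C_m([p,\alpha p])\rangle.
\end{equation}
The geodesics through a given point form a null set for every Liouville current. By density, \eqref{first} and \eqref{twist} therefore hold for $m=m_{\Sigma_t}$ as well.

\subsection{Varying the hyperbolic structure}
Let $\sigma_p$ be the rotation of angle $\pi$ about $p\in\Hyp$. For tangent vectors to the circle at $x$ and $y$, write $(u,u')=\kappa(x,y)uu'$, where $\kappa(x,y)=|e^{ix}-e^{iy}|^{-2}$. This is the pairing of Section 2 for $\mathrm{PSL}(2,\R)$. For $Z\in\g$ and a continuous vector field $v$, define a function and a one-form on $\Hyp$ by
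\begin{align*}
A_p(Z,v)&=\int_{x}\langle Z,H_{x,y}\rangle\,(dx,v(y)),&&y=\sigma_px,\\
\Theta_p(Z,v)&=2\int_{y}\big(Z(\xi(x)),d\xi(y)\big)\,(d_px,v(y)),&&x=\sigma_py.
\end{align*}
Here $d_px$ is the differential of $\sigma_py$ with respect to $p$. Both objects are equivariant, and $\Theta$ is locally H\"older in $p$.

\begin{lem}\label{flux}
Let $f_t=\mathrm{id}+tv+o(t)$ be homeomorphisms of the circle, and let $m_t=f_t^*m_\Sigma$. Then
\[\ddt\langle Z,C_{m_t}([p,q])\rangle=\int_p^q\Theta(Z,v)-A_q(Z,v)+A_p(Z,v).\]
The difference quotients are bounded locally uniformly in $\rho$.
\end{lem}

\begin{proof}
Let $\epsilon(x,y)$ be $1$ if $(x,y)$ crosses $[p,q]$ from right to left, $-1$ if it crosses the other way, and $0$ otherwise. The function $\psi=\epsilon\langle Z,H_{x,y}\rangle$ is symmetric and supported away from the diagonal. We have
\[2\langle Z,C_{m_t}([p,q])\rangle=\iint\psi(f_t^{-1}x,f_t^{-1}y)\,\kappa(x,y)\,dx\,dy.\]
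By Lemma~\ref{cones}(2), the derivative of $\psi$ in $y$ is the measure
\[d_y\psi=-2\epsilon\,\big(Z(\xi(x)),d\xi(y)\big)+\langle Z,H_{x,y}\rangle\big(\mathrm{Dirac}_{\sigma_qx}-\mathrm{Dirac}_{\sigma_px}\big).\]
It has uniformly bounded mass and is weakly continuous in $x$.

Replace $f_t^{-1}$ by the identity in one variable at a time. Integrating by parts, for fixed $x$ and $x'=f_t^{-1}x$ or $x'=x$ we get
\[\int\big(\psi(x',f_t^{-1}y)-\psi(x',y)\big)\kappa(x,y)\,dy=-\int\Big(\int_y^{f_ty}\kappa(x,y')\,dy'\Big)\,d_y\psi(x',y).\]
The two variables contribute equally. Hence the derivative in the statement is $-\iint\kappa(x,y)v(y)\,d_y\psi\,dx$, and the difference quotients are bounded as claimed. Finally, as a point moves from $p$ to $q$ with $y$ fixed, the endpoint $x$ opposite to $y$ moves in the direction of sign $\epsilon$. So the first term of $d_y\psi$ produces $\int\Theta$, and the second produces $-A_q+A_p$.
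\end{proof}

If $Y\in\sltwo$, we may take $f_t=\exp(tY)$, which preserves $m_\Sigma$. Lemma~\ref{flux} then gives
\begin{equation}\label{exact}
dA(Z,Y)=\Theta(Z,Y)\qquad(Y\in\sltwo).
\end{equation}

Lemma~\ref{flux} also lets us define the bilinear form $B_\rho(z,w)=\ddt D_\rho(z,m_{\Sigma_t})$ and differentiate \eqref{first} under the integral sign. For a Lipschitz path $\rho_s$ we obtain
\begin{equation}\label{mixed}
\Phi(\rho_1)(w)-\Phi(\rho_0)(w)=\int_0^1B_{\rho_s}(z_s,w)\,ds.
\end{equation}

We view unit tangent vectors as pairs $(\ell,p)$, where $\ell$ is an oriented geodesic and $p\in\ell$. A prime denotes the derivative as $p$ moves along $\ell$ at unit speed. Given $w$, define
\[f(\ell,p)=-\Theta_p(H_\ell,v_p)(p')-A_p(H_\ell,v_p').\]
This function is H\"older, $\Gamma$-invariant, and unchanged when $\ell$ is reversed. For any $v\in\Vs_w$, applying \eqref{exact} to $v-v_p\in\sltwo$ gives
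\begin{equation}\label{gauge}
-\Theta_p(H_\ell,v)(p')=f(\ell,p)-A_p(H_\ell,v-v_p)'.
\end{equation}
Choose a smooth compactly supported $\chi\geq0$ on $\Hyp$ with $\sum_\gamma\chi\circ\gamma=1$. Put $\hat f(\ell)=\int_\ell\chi f\,ds$.

\begin{prop}\label{local}
For every $\nu\in\ML$ we have $B_\rho(z_\nu^\rho,w)=\int\hat f\,d\nu$.
\end{prop}

\begin{proof}
Both sides are continuous and homogeneous in $\nu$, so we may take $\nu$ to be a simple closed curve $\alpha$. By \eqref{twist}, Lemma~\ref{flux} and \eqref{gauge},
\[B_\rho(z_\alpha^\rho,w)=\int_p^{\alpha p}f\,ds+A_{\alpha p}(H_\ell,v_{\alpha p})-A_p(H_\ell,v_p).\]
The last two terms cancel by equivariance.
\end{proof}

\section{The energy of an ideal triangle}

In this section we determine the sign of $B$. Let $\Delta$ be an ideal triangle. A geodesic $(x,y)$ that crosses $\Delta$ enters through a side $\ell_{\mathrm{in}}$ and leaves through a side $\ell_{\mathrm{out}}$. Orient both sides so that $x$ is on their right, and set $U_\ell(x,y)=H_\ell(\xi(x))/|h_\ell(y)|$.

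\begin{definition}
The \emph{energy} of a vector field $v$ on $\Delta$ is
\[\En_\Delta(v)=\iint\big(U_{\ell_{\mathrm{out}}}-U_{\ell_{\mathrm{in}}},\,d\xi(y)\big)\,v(y)^2\,\kappa(x,y)\,dx.\]
The integral is over the oriented geodesics that cross $\Delta$. It does not depend on the choice of projective coordinate on the circle.
\end{definition}

\begin{lem}\label{positive}
The integrand is nonnegative. For each compact set of maximal representations there is $c>0$ such that $\En_\Delta(v)\geq c|w|^2$ for all $\Delta$, all $w$ and all $v\in\Vs_w$.
\end{lem}

\begin{proof}
Put $y=\infty$ and $\xi(y)=\infty$. Write $\ell_{\mathrm{out}}=(a,b)$ and $\ell_{\mathrm{in}}=(a',b')$. Then $a\leq a'<x<b'\leq b$, and the two intervals are different. Lemma~\ref{cones}(3) gives $H_{a,b}(\xi(x))\succeq H_{a',b'}(\xi(x))\succ0$. Also, $1/|h_{a,b}(\infty)|$ is proportional to $b-a$. Hence $U_{\ell_{\mathrm{out}}}-U_{\ell_{\mathrm{in}}}\succ0$. By Lemma~\ref{cones}(1) the integrand is nonnegative. Since $d\xi$ has full support, $\En_\Delta(v)>0$ for each $v\neq0$ in $\Vs$.

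The energy is lower semicontinuous in $(\rho,\Delta,v)$. Indeed, its density is nonnegative and continuous on an open set of geodesics, and $d\xi$ is weakly continuous in $\rho$. By $\Gamma$-invariance we may assume that $\Delta$ lies in a compact set of triangles. Then the energy has a positive lower bound on the unit sphere of $\Vs$, and the lemma follows by homogeneity.
\end{proof}

The main result of this section is the following formula.

\begin{thm}\label{energy}
Let $\rho$ be maximal and $\lambda$ regular. Let $\lambda_t$ be a linear path through $\lambda$ with tangent vector $\delta$, and put $z=\ddt z^\rho_{\lambda_t}$ and $w=de(\delta)$. Then
\[B_\rho(z,w)=-\sum_\Delta\En_\Delta(v_\Delta),\]
where the sum is over the complementary triangles of $\lambda$ modulo $\Gamma$.
\end{thm}

The proof uses a chain rule across $\lambda$. Let $\partial_R\Delta$ be the part of $\partial\Delta$ that remains when the three spikes are cut off along horocycles at depth $R$. Orient it so that $\Delta$ lies on its left. For a function $F(\ell,p,v)$ of $v\in\Vs_w$, let $\partial_hF$ be its derivative in $v$ in the direction $h_\ell$.

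\begin{lem}\label{chain}
Let $F(\ell,p,v)$ be $\Gamma$-invariant and odd under reversal of $\ell$. Assume that it is a polynomial of degree at most two in $v$ with locally H\"older coefficients, and that $\partial_hF=f(\ell,p)$. Then
\[\ddt\int\hat f\,d\lambda_t=\sum_{\Delta\bmod\Gamma}\ \lim_{R\to\infty}\int_{\partial_R\Delta}F(\ell,p,v_\Delta)\,ds.\]
\end{lem}

\begin{proof}
Put $\hat F(\ell,v)=\int_\ell\chi F\,ds$, so that $\partial_h\hat F=\hat f$. We first show that
\begin{equation}\label{tele}
\ddt\int\hat f\,d\lambda_t=\sum_{\Delta\subset\Hyp}\ \sum_{\ell\subset\partial\Delta}\hat F(\ell,v_\Delta).
\end{equation}
Using a partition of unity on the space of unoriented geodesics, we may assume that $\hat F$ vanishes on all simple geodesics except those that cross one edge $k$. If a block $b$ lies between $\Delta$ and $\Delta'$, then \eqref{jump} and \eqref{block} give
\[\hat F(\ell_\Delta^+,v_\Delta)-\hat F(\ell^-_{\Delta'},v_{\Delta'})=\delta_b(1)\hat f(\ell_b)+O(e^{-cn})=\delta_b(\hat f)+O(e^{-cn}).\]
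Sum over the $O(n)$ blocks and let $n\to\infty$. The side $\ell_\Delta^+$ has the boundary orientation and $\ell_\Delta^-$ has the opposite one, so we obtain \eqref{tele}.

Now group the triangles into $\Gamma$-orbits. The orbit of $\Delta$ contributes $\sum_\gamma\int_{\partial\Delta}(\chi\circ\gamma)F$. At depth $R$ in a spike, the two sides are $O(e^{-R})$ apart and have opposite orientations. By \eqref{growth}, their contributions cancel up to $O(R^2e^{-\beta R})$. Only boundedly many $\gamma$ contribute at each depth. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
By Proposition~\ref{local}, $B_\rho(z,w)=\ddt\int\hat f\,d\lambda_t$. We construct a function $F$ to which Lemma~\ref{chain} applies.

\emph{Step 1: a primitive of $f$.} Consider the signed measure on the circle
\[dn_{\ell,p}(y)=\big(H_\ell(\xi(\sigma_py)),d\xi(y)\big),\]
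and put
\[Q(\ell,p,v)=\frac12\int|v(y)|_p^2\,dn_{\ell,p}(y).\]
Use the angle coordinate seen from $p$, and let $x=\sigma_py$. Then $\kappa(x,y)=1/4$. As $p$ moves along $\ell$ with $y$ fixed, $x'=2h_\ell(x)=-2h_\ell(y)$. Therefore
\[\partial_hQ=\int h_\ell(y)v(y)\,dn_{\ell,p}(y)=-\Theta_p(H_\ell,v)(p').\]
Next, put $s=\langle v-v_p,h_\ell\rangle$ and
\[K(\ell,p,v)=s\,A_p(H_\ell,v-v_p)-\tfrac12s^2A_p(H_\ell,h_\ell).\]
Then $\partial_hK=A_p(H_\ell,v-v_p)$. By \eqref{gauge}, the function $F=Q+K'$ satisfies $\partial_hF=f$. Under reversal of $\ell$, the function $Q$ is odd and $K$ is even, so $F$ is odd. Its coefficients are H\"older by \eqref{exact}. Thus Lemma~\ref{chain} applies.

\emph{Step 2: the exact term.} The integral of $K'$ over $\partial_R\Delta$ is a sum over the three spikes. Each term is the difference of the values of $K$ at two points $O(e^{-R})$ apart. By \eqref{growth}, it tends to zero.

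\emph{Step 3: the quadratic term.} On a side $\ell$, change variables from $p$ to $x$, using $|dx|=2|h_\ell(y)|\,ds$. This gives
\[Q\,ds=\int_y\frac{v(y)^2}{|h_\ell(y)|}\,\big(H_\ell(\xi(x)),d\xi(y)\big)\,\kappa(x,y)\,|dx|.\]
If $y$ is on the left of $\ell$, the geodesic $(x,y)$ enters $\Delta$ through $\ell$, and $H_\ell(\xi(x))/|h_\ell(y)|=U_{\ell_{\mathrm{in}}}$. If $y$ is on the right, it leaves through $\ell$, and this quotient is $-U_{\ell_{\mathrm{out}}}$. So the geodesics that cross $\partial_R\Delta$ twice contribute minus their share of $\En_\Delta(v_\Delta)$. By Lemma~\ref{positive} and monotone convergence, this contribution tends to $-\En_\Delta(v_\Delta)$.

Every other geodesic that crosses $\partial_R\Delta$ meets one of the three segments of length $O(e^{-R})$ that close up $\partial_R\Delta$. Consider a point $p\in\partial_R\Delta$ at distance at least $e^{-R/2}$ from these segments. They subtend an angle $O(e^{-R/2})$ at $p$, so the corresponding set of $y$ has $|n_{\ell,p}|$-measure $O(e^{-\beta R})$. The remaining points $p$ have total length $O(e^{-R/2})$. By \eqref{growth}, these geodesics contribute $O(R^3e^{-\beta R})$, which tends to zero.
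\end{proof}

\section{The earthquake theorem}

We now integrate Theorem~\ref{energy}. Fix $\rho$ and define
\[\Psi:T_\Sigma\T\to T^*_\Sigma\T,\qquad\Psi(e(\lambda))=\Phi(E_\lambda\rho).\]
This map is continuous by Section~\ref{lengths}. We show that $-\Psi$ is a strictly monotone operator in the sense of Minty \cite{Min}, and that it is proper.

\begin{lem}\label{strong}
For each ball in $T_\Sigma\T$ there is $c>0$ such that
\[\big(\Psi(u+w)-\Psi(u)\big)(w)\leq-c|w|^2\]
whenever $u$ and $u+w$ lie in the ball.
\end{lem}

\begin{proof}
The corresponding representations $E_\lambda\rho$ lie in a compact set. Let $c$ be given by Lemma~\ref{positive} for this set, and fix $w\neq0$.

Apply the coarea inequality \cite[2.10.25]{Fed} to the Lipschitz map $\ML\to T_\Sigma\T/\R w$ induced by $e$. It shows that for almost every $u$, the arc $e^{-1}([u,u+w])$ has finite length, and its non-regular points form a set of length zero. By continuity it suffices to treat such $u$.

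Parametrize the arc by arc length as $\lambda(s)$. Then $e(\lambda(s))=u+\phi(s)w$, where $\phi$ is Lipschitz and increases from $0$ to $1$. For almost every $s$, the lamination $\lambda(s)$ is regular and the arc has a unit tangent vector $\delta_s$. We have $de(\delta_s)=\dot\phi(s)w$, and $\dot\phi(s)>0$ by Lemma~\ref{injective}. The path $\rho_s=E_{\lambda(s)}\rho$ is Lipschitz, and its derivative $z_s$ is given by Proposition~\ref{derivative}. Theorem~\ref{energy}, applied to $\rho_s$, and Lemma~\ref{positive} give
\[B_{\rho_s}\big(z_s,\dot\phi(s)w\big)\leq-c\,\dot\phi(s)^2|w|^2.\]
Divide by $\dot\phi(s)$ and integrate, using \eqref{mixed}.
\end{proof}

\begin{lem}\label{asymptotic}
If $\alpha$ is a simple closed curve, then $\Phi(E_{t\alpha}\rho)/t\to dL_\alpha$ as $t\to\infty$.
\end{lem}

\begin{proof}
By Section~\ref{lengths}, it suffices to show that $L_{E_{t\alpha}\rho}(\gamma)/t\to i(\alpha,\gamma)$ for every $\gamma$. Let $\ell_j=(a_j,b_j)$, $j=1,\dots,n$, be the lifts of $\alpha$ that cross a fundamental segment of the axis of $\gamma$, in order. Then $n=i(\alpha,\gamma)$, and $E_{t\alpha}\rho(\gamma)$ is conjugate to
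\[\exp(tH_{\ell_1})\cdots\exp(tH_{\ell_n})\rho(\gamma).\]
The case $n=0$ is clear, so let $n>0$.

On the chart of points transverse to $\xi(a_j)$, the map $\exp(tH_{\ell_j})$ is the contraction by $e^{-t}$ towards $\xi(b_j)$. The point $\xi(b_{j+1})$ is transverse to $\xi(a_j)$, and $\xi(\gamma b_1)$ is transverse to $\xi(a_n)$. So for large $t$ the product contracts a fixed neighborhood of $\xi(b_1)$ into itself, with Jacobian comparable to $e^{-Nnt}$. Its attracting fixed point lies in this neighborhood. Hence $L_{E_{t\alpha}\rho}(\gamma)=nt+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
Lemma~\ref{strong} gives the inequality, so $\Psi$ is injective. By invariance of domain, it remains to show that $\Psi$ is proper.

Suppose that $|u_j|\to\infty$ while $|\Psi(u_j)|\leq C$. We may assume that $u_j/|u_j|\to w$. For any $u$, divide the inequality $(\Psi(u_j)-\Psi(u))(u_j-u)\leq0$ by $|u_j|$ and let $j\to\infty$. This gives $\Psi(u)(w)\geq-C$ for all $u$. On the other hand, by Section~\ref{lengths} there is a simple closed curve $\alpha$ with $dL_\alpha(w)<0$. By Lemma~\ref{asymptotic}, $\Psi(e(t\alpha))(w)\to-\infty$. This is a contradiction.
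\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{monotone}, $\Phi(E_\lambda\rho)=0$ for exactly one $\lambda$. Since $\Sigma$ was arbitrary, $\lambda\mapsto\pi(E_\lambda\rho)$ is a continuous bijection $\ML\to\T$. By invariance of domain it is a homeomorphism.

These homeomorphisms depend continuously on $\rho$. Their inverses do so too, as one sees by taking degrees on small balls. All constructions commute with conjugation in $G$ and with mapping classes, which proves the remaining statements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{product}]
Reverse the orientation of $S$ and replace $V^+$ by $-V^+$. This changes neither the set of maximal representations nor $\pi$, and it turns left earthquakes into right earthquakes. The right earthquake along $\lambda$ is $E_\lambda^{-1}$. This is clear for multicurves and follows in general by continuity. So by Theorem~\ref{main}, for each $\rho$ there is a unique $\lambda$ with $E_\lambda^{-1}\rho\in\pi^{-1}(\Sigma)$, and it depends continuously on $\rho$.
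\end{proof}

\section{Convex real projective structures on $S$}

In this section we prove Theorem~\ref{convex}. We identify a point of $\mathcal{C}(S)$ with its holonomy $\rho:\Gamma\to\mathrm{SL}(3,\R)$. It preserves a strictly convex domain $\Omega$ with $C^1$ boundary. Let $\xi:\partial\Gamma\to\partial\Omega$ be the boundary map and let $\xi^*(x)$ be the tangent line at $\xi(x)$. Both maps are H\"older and depend continuously on $\rho$.

Let $H_{a,b}$ be the matrix $\mathrm{diag}(1,0,-1)$ in a basis spanning the points $\xi(b)$, $\xi^*(a)\cap\xi^*(b)$, $\xi(a)$. With this choice, Section 3.1 defines $E_\lambda\rho$. For a simple closed curve it is the shearing flow of \cite{WZ}, up to sign conventions. It stays in $\mathcal{C}(S)$, which is a component of the character variety \cite{CG}.

Let $r$ denote the spectral radius. By \cite{MZ} there is a filling current $m_\rho$ with
\[i(m_\rho,\gamma)=\tfrac12\log\big(r(\rho(\gamma))\,r(\rho(\gamma^{-1}))\big).\]
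We define $\pi$ and $\Phi$ from it as before.

\begin{lem}\label{hilbert}
For each $\rho$ and $\gamma$ there is $C$ such that $|\log r(E_\lambda\rho(\gamma))-i(\lambda,\gamma)|\leq C$ for all $\lambda\in\ML$.
\end{lem}

\begin{proof}
By continuity we may assume that $\lambda$ is a multicurve, and the case $i(\lambda,\gamma)=0$ is clear. Let $\ell_j=(a_j,b_j)$, $j=1,\dots,n$, be the leaves that cross a fixed fundamental segment of the axis of $\gamma$, with weights $t_j$. Put $\ell_{n+1}=\gamma\ell_1$.

Consider the triangle with vertices $\xi(b_j)$, $\xi^*(a_j)\cap\xi^*(b_j)$, $\xi(a_j)$ that contains the arc of $\partial\Omega$ beyond $\ell_j$. By convexity these triangles are nested. They lift to nested cones in $\R^3$. Let $W_j$ be a matrix whose columns generate the $j$th cone, in the order above. Choose unit columns for $j\leq n$, and put $W_{n+1}=\rho(\gamma)W_1$. The matrices $M_j=W_j^{-1}W_{j+1}$ have nonnegative entries, and $E_\lambda\rho(\gamma)$ is conjugate to
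\[\prod_{j=1}^n\mathrm{diag}(e^{t_j},1,e^{-t_j})\,M_j.\]
The product $M_1\cdots M_n$ is conjugate to $\rho(\gamma)$. Comparing entries gives
\[e^{i(\lambda,\gamma)}\prod_j(M_j)_{11}\leq r(E_\lambda\rho(\gamma))\leq e^{i(\lambda,\gamma)}r(\rho(\gamma)).\]

It remains to bound $\prod_j(M_j)_{11}$ from below. Use unit lifts of $\xi$ and $\xi^*$, chosen so that all pairings are nonnegative. Then
\[(M_j)_{11}=\frac{\xi^*(a_j)(\xi(b_{j+1}))}{\xi^*(a_j)(\xi(b_j))},\]
up to a bounded factor when $j=n$. For $b$ between $b_j$ and $b_{j+1}$, the geodesic $(a_j,b)$ meets a fixed compact set. So $\xi^*(a_j)(\xi(b))\geq c$. Hence $|\log(M_j)_{11}|$ is at most a constant times the length of $\partial\Omega$ between $\xi(b_j)$ and $\xi(b_{j+1})$, plus a constant when $j=n$. These arcs have disjoint interiors and $\partial\Omega$ has finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
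Suppose that $|\lambda_j|\to\infty$ and $\lambda_j/|\lambda_j|\to\nu$. By Lemma~\ref{hilbert} and Section~\ref{lengths}, $m_{E_{\lambda_j}\rho}/|\lambda_j|\to\nu$. Hence
\[\Phi(E_\lambda\rho)=dL_\lambda+o(|\lambda|).\]
The map $\lambda\mapsto dL_\lambda$ is a homogeneous homeomorphism onto $T^*_\Sigma\T$. On a large sphere, $\lambda\mapsto\Phi(E_\lambda\rho)$ is therefore homotopic to it through maps that avoid $0$, and has degree $\pm1$. So $\Phi(E_\lambda\rho)=0$ for some $\lambda$, that is, $\pi(E_\lambda\rho)=\Sigma$.
\end{proof}

\end{document}
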